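# A short proof of the approximation bound for 3-connected m-dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhang, Huang and Du showed that, for $m\ge3$, an $\alpha$-approximation for minimum 2-connected $m$-dominating set yields an $(\alpha+2\ln\alpha+O(1))$-approximation for the 3-connected problem. Their proof follows the changes in Tutte's decomposition as vertices are added. We give a short, self-contained proof that uses no decomposition. The potential is the dimension of a vector space, and the greedy step rests on the fact that a quadratic with three roots is zero. The proof gives a smaller ratio and works unchanged for every connectivity.

## 1. Introduction

Graphs are finite and simple. A graph is *$k$-connected* if it has more than $k$ vertices and stays connected after deleting any fewer than $k$ of them. A set $C$ of vertices of $G=(V,E)$ is *$m$-dominating* if every vertex outside $C$ has at least $m$ neighbours in $C$. It is a *$(k,m)$-CDS* if, in addition, $G[C]$ is $k$-connected. The maximum degree of $G$ is $\Delta$.

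**Theorem A** (Zhou, Zhang, Huang and Du [1]). *Let $m\ge3$. Given a polynomial-time $\alpha$-approximation for minimum $(2,m)$-CDS, there is a polynomial-time $\gamma$-approximation for minimum $(3,m)$-CDS in 3-connected graphs, where*
$$
\gamma=\begin{cases}3\alpha+2\ln2,&\alpha<4,\\ \alpha+8+2\ln(2\alpha-6),&\alpha\ge4.\end{cases}
$$

**Previous work.** The proof in [1] defines a potential from Tutte's decomposition and splits an optimal solution into a carefully ordered sequence of pieces. It then proves, by case analysis, that the potential is nearly submodular along this sequence.

I know of no other proof of the full theorem. The following results handle all $m\ge k$, but do not preserve the coefficient 1 of $\alpha$.

- Zhang, Zhou, Tang, Huang and Du [2] obtain ratio $(2k-1)\alpha_0$, where $\alpha_0$ is the ratio for $(1,m)$-CDS. Their block-growing method also gives ratio $3\alpha$ in the setting above, which covers the case $\alpha<4$.
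- Fukunaga [3] gives a simple augmentation algorithm that loses a factor $O(k5^k)$.
- Nutov [4, 5] obtains ratio $O(k\ln|V|)$, even with vertex weights.

**What is new.** We prove the following statement, using a different algorithm from that of [1].

**Theorem 1.** *Let $m\ge k\ge1$, let $G$ be $k$-connected, and let $t$ be the minimum size of a $(k,m)$-CDS. Given a $(k-1,m)$-CDS $T$ with $|T|\le\alpha t$, where $\alpha\ge1$, one can find in polynomial time a $(k,m)$-CDS of size at most*

*(a) $3\alpha t$, and also at most*

*(b) $\big(\alpha+2k+1+\ln(k\alpha-k)\big)t$ if $\alpha\ge2$.*

*Theorem 1 implies Theorem A.* Take $k=3$. Every $(3,m)$-CDS is a $(2,m)$-CDS, so the given algorithm returns a set $T$ with $|T|\le\alpha t$. For $\alpha<4$ use (a). For $\alpha\ge4$ we have $3\alpha-3\le9(\alpha-3)^2<e(2\alpha-6)^2$. So (b) gives ratio
$$\alpha+7+\ln(3\alpha-3)<\alpha+8+2\ln(2\alpha-6).\qquad\square$$

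The contribution is part (b) and its proof, which decomposes neither the graph nor the optimal solution. The whole proof of Theorem 1 is in Sections 2–4. Section 5 draws a further consequence: ratio $\ln\Delta+o(\ln\Delta)$ for every fixed $k$ and all $m\ge k$. In this range, that answers the question raised at the end of [1].

**Borrowed ideas.** Our vector space is the space of motions in Kalai's hyperconnectivity [6], with points on the moment curve (see also [7]). The vectors $f^e$ in Section 3 are the usual hinge motions of rigidity theory. Crossing a cut by a path with at most two inner vertices is standard [1, 2, 3], as is the integral estimate for a greedy algorithm. The forest bound in Section 3 is a special case of Mader's critical cycle theorem [8], which Nutov [4] also applies to this problem. Each of these facts is proved below in the form needed.

## 2. Reducing the potential

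Identify $V$ with $\{1,\dots,n\}$. For $C\subseteq V$, let $W(C)$ be the vector space of all families $f=(f_u)_{u\in C}$ of rational polynomials of degree less than $k$ such that
$$f_u(v)=f_v(u)\qquad\text{for every edge }uv\text{ of }G[C].$$
The potential is
$$d(C)=\dim W(C).$$
It is an integer between $0$ and $k|C|$, and Gaussian elimination computes it in polynomial time. For $k=1$ it is just the number of components of $G[C]$.

> **Greedy$(T)$.** Start with $C=T$. While adding some vertex to $C$ decreases $d(C)$, add a vertex that decreases it most.

**Lemma 2.** *Let $G,k,m,t$ be as in Theorem 1. Let $T$ be any vertex set with $|T|\le\alpha t$, where $\alpha\ge2$. Then the output $D$ of Greedy$(T)$ satisfies*
$$d(D)\le kt\qquad\text{and}\qquad|D\setminus T|+d(D)\le\big(k+1+\ln(k\alpha-k)\big)t.$$

*Proof.* We first show that for every $C\subseteq V$ there is a vertex $v$ with
$$d(C\cup\{v\})\le d(C)-d(C)/t+k.\tag{1}$$

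Let $O$ be a minimum $(k,m)$-CDS. Every vertex of $G$ has at least $k$ neighbours in $O$. This holds outside $O$ because $m\ge k$, and inside $O$ because $G[O]$ is $k$-connected. For $v\in O$, define the subspace
$$Z_v=\{f\in W(C): f_u(v)=0\text{ for every neighbour }u\in C\text{ of }v\}.$$
If $f$ lies in every $Z_v$, then each $f_u$ has $k$ distinct roots, so $f=0$. Hence the codimensions of these $t$ subspaces sum to at least $d(C)$. Choose $v\in O$ with $\dim Z_v\le d(C)-d(C)/t$.

The families in $W(C\cup\{v\})$ with $f_v=0$ form a subspace of codimension at most $k$. Restriction to $C$ embeds this subspace in $Z_v$, since $f_u(v)=f_v(u)=0$ for every neighbour $u\in C$ of $v$. This proves (1), whether or not $v\in C$.

By (1), Greedy cannot stop while $d(C)>kt$. So $d(D)\le kt$.

Put $h(x)=\max\{1,\,x/t-k\}$. If a step lowers the potential from $x$ to $x'$, then $x-x'\ge h(x)$, by (1) and integrality. As $h$ is nondecreasing, $\int_{x'}^{x}dy/h(y)\ge1$. Also $\int_0^{d(D)}dy/h(y)=d(D)$. Adding these up and using $d(T)\le k\alpha t$ gives
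$$|D\setminus T|+d(D)\le\int_0^{k\alpha t}\frac{dy}{h(y)}=(k+1)t+t\ln(k\alpha-k).\qquad\square$$

## 3. Raising the connectivity

A *separation* of a graph is a partition $(A,S,B)$ of its vertices with $A,B\ne\emptyset$, $|S|<k$, and no edge between $A$ and $B$. A graph with more than $k$ vertices is $k$-connected exactly when it has no separation.

**Lemma 3.** *Let $G$ be $k$-connected. Let $C$ be a $k$-dominating set with $|C|>k$ such that $H=G[C]$ is $(k-1)$-connected. In polynomial time one can find a set $X$ such that $G[C\cup X]$ is $k$-connected and*
$$|X|\le2\min\{d(C),\,|C|\}.$$

*Proof.* Call a nonadjacent pair of vertices of $C$ a *link* if they are joined in $G$ by a path with at most two inner vertices, all outside $C$. We treat links as new edges that can be added to $H$.

**Step 1: adding all links makes $H$ $k$-connected.** Let $(A,S,B)$ be a separation of $H$. We need a link between $A$ and $B$. Since $|S|<k$, every vertex outside $C$ has a neighbour in $A\cup B$. Colour $A$ red and $B$ blue, and give each vertex outside $C$ the colour of one such neighbour. The connected graph $G-S$ has a red–blue edge. Extend this edge, at each end that is outside $C$, to a neighbour in $C$ of the same colour. The resulting path gives the link.

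Now start with all links, and delete them one at a time while $k$-connectivity is preserved. This leaves an inclusion-minimal set $F$ of links such that $H+F$ is $k$-connected. Choose a defining path for each link in $F$, and let $X$ be the set of inner vertices of these paths. Then $|X|\le2|F|$, and the construction takes polynomial time.

**Step 2: $G[C\cup X]$ is $k$-connected.** Delete a set $S$ of fewer than $k$ vertices from this graph.

- If $S\subseteq C$, then $(H+F)-S$ is connected, and the path of each surviving link is intact.
- Otherwise $|S\cap C|<k-1$, so $H-(S\cap C)$ is connected.

In both cases $C\setminus S$ lies in one component. Every vertex of $X\setminus S$ has a neighbour in $C\setminus S$, so the remaining graph is connected.

It remains to bound $|F|$. By minimality, for each $e\in F$ the graph $H+F-e$ has a separation $(A_e,S_e,B_e)$. Since $H+F$ has no separation,
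$$e\text{ is the unique edge of }H+F\text{ between }A_e\text{ and }B_e.\tag{2}$$

**Step 3: $|F|\le d(C)$.** For $e\in F$, put $q(x)=\prod_{s\in S_e}(x-s)$, a polynomial of degree less than $k$. Define
$$f^e_u(x)=\begin{cases}q(u)\,q(x),&u\in A_e\cup S_e,\\0,&u\in B_e\cup S_e.\end{cases}$$
The two formulas agree for $u\in S_e$. The equation $f^e_u(v)=f^e_v(u)$ fails exactly when one of $u,v$ is in $A_e$ and the other is in $B_e$.

By (2), $f^e$ therefore lies in $W(C)$. It violates the linear equation of $e$ and satisfies the equation of every other link in $F$. Hence the vectors $f^e$, for $e\in F$, are linearly independent.

**Step 4: $F$ is a forest, so $|F|<|C|$.** Suppose $F$ contains a cycle. Orient the cycle, and name the sides so that each of its edges $e$ goes from $A_e$ to $B_e$. Let $uv,vw$ be consecutive edges, with separations $(A,S,B)$ and $(A',S',B')$. Thus $u\in A$, $v\in B\cap A'$ and $w\in B'$. We show that $|A|<|A'|$, which cannot hold all the way round a cycle.

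Every edge of $H$ leaving $B\cap A'$ ends in $P=(S'\setminus A)\cup(S\cap A')$. So $P$ separates $v$ from $u$ in $H$, and $|P|\ge k-1\ge|S'|$. This says that
$$|S'\cap A|\le|S\cap A'|.\tag{3}$$

By (3), the set $Q=(S\setminus A')\cup(S'\cap A)$ has size at most $|S|<k$. By (2), $u\notin B'$ and $w\notin A$, so none of $u,v,w$ lies in $A\cap B'$. Hence, by (2) again, every edge of $H+F$ leaving $A\cap B'$ ends in $Q$. If $A\cap B'$ were nonempty, $Q$ would separate it from $v$ in the $k$-connected graph $H+F$. So $A\cap B'=\emptyset$, and
$$|A|=|A\cap A'|+|A\cap S'|\le|A\cap A'|+|S\cap A'|<|A'|.$$
The last inequality holds because $v\in B\cap A'$. $\square$

## 4. Proof of Theorem 1

Adding a vertex with at least $k$ neighbours to a $(k-1)$-connected graph keeps it $(k-1)$-connected. Supersets of $m$-dominating sets are $m$-dominating. So every superset of $T$ is a $(k-1,m)$-CDS.

Since $T$ is $k$-dominating and $|V|>k$, we have $|T|\ge k$. If $|T|=k$, add any vertex to $T$; its new size is $k+1\le t\le\alpha t$. We may therefore assume $|T|>k$.

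Apply Lemma 3 once to $T$ and once to $D=\mathrm{Greedy}(T)$. Each application produces a $(k,m)$-CDS, and we output the smaller one.

The first has size at most $3|T|\le3\alpha t$, which proves (a). If $\alpha\ge2$, then by Lemma 2 the second has size at most
$$|T|+\big(|D\setminus T|+d(D)\big)+d(D)\le\alpha t+\big(k+1+\ln(k\alpha-k)\big)t+kt.$$
This proves (b). $\square$

## 5. A consequence for every connectivity

This section is not needed for Theorem A. It uses one outside result: minimum $m$-dominating set has a polynomial-time $(1+\ln(\Delta+m))$-approximation [9].

**Corollary 4.** *For $m\ge k\ge1$, minimum $(k,m)$-CDS in $k$-connected graphs can be approximated in polynomial time within*
$$\ln\Delta+\ln(1+\ln\Delta)+2k^2+\ln k+3.$$

*Proof.* If $m>\Delta$, then $V$ is the only solution. Otherwise [9] gives an $m$-dominating set $T$ with $|T|\le\alpha t$, where $\alpha=2+\ln\Delta$. As before, assume $|T|>k$. Compute $D=\mathrm{Greedy}(T)$. Then apply Lemma 3 successively with $j=1,\dots,k$ in place of $k$, starting from $D$. The result is a $(k,m)$-CDS.

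Let $C\supseteq D$ be the set at the start of round $j$. The space defined with degree bound $j$ is a subspace of $W(C)$. Moreover, restriction $W(C)\to W(D)$ is injective: for $v\in C\setminus D$, the polynomial $f_v$ is determined by its values $f_v(u)=f_u(v)$ at $k$ neighbours $u\in D$. So each round adds at most $2d(D)$ vertices. By Lemma 2, the final size is at most
$$|T|+\big(|D\setminus T|+d(D)\big)+(2k-1)\,d(D)\le\big(\alpha+2k^2+1+\ln(k\alpha-k)\big)t.$$
Substituting $\alpha=2+\ln\Delta$ gives the claim. $\square$
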